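\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\rf}{\mathrm f}
\newcommand{\one}{\mathbf 1}
\newcommand{\mh}{\widehat m}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\sfp}{\mathsf p}
\DeclareMathOperator{\dv}{div}

\title{\bfseries Orthogonal decomposition for Liouville systems:\\
a short proof with one fixed profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ahmedou, Fey, Hu and Zhang showed that blow-up solutions of a Liouville system,
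at a critical parameter or approaching one from the lower side, split uniquely
into projected bubbles and a small orthogonal remainder. We give a short proof.
A symmetrized Pohozaev identity controls the local masses, and one weighted
estimate then compares every bubble with the same entire solution.
Comparability and balance of the scales are read off at the centers.
The proof needs no pointwise expansion of bubbling solutions from the
literature, no family of entire solutions with varying masses, and no Morse
assumption. Under the Morse assumption, the same identity also gives the leading
parameter defect, and the capture and compactness theorems follow.
\end{abstract}

\noindent\textbf{Keywords.} Liouville systems; critical parameters; Pohozaev
identity; orthogonal decomposition.

\noindent\textbf{2020 Mathematics Subject Classification.} 35J60, 35B44, 35J50.

\section{Introduction}

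On a closed Riemann surface $(M,g)$ of unit area, the generalized Liouville
system reads
\begin{equation}\label{eq:system}
-\Delta_gu_i=\sum_{j=1}^na_{ij}\rho_j
\Big(\frac{h_je^{u_j}}{\int_Mh_je^{u_j}\,dV}-1\Big),\qquad i=1,\dots,n.
\end{equation}
The weights $h_i\in C^3(M)$ and the parameters $\rho_i$ are positive. The matrix
$A=(a_{ij})$ and its inverse $(a^{ij})$ always satisfy the conditions of Lin and
Zhang:
\begin{enumerate}[label=(H\arabic*)]
\item $A$ is symmetric, irreducible and invertible, with nonnegative entries;
\item $a^{ii}\le0$, $a^{ij}\ge0$ for $i\ne j$, and $\sum_ja^{ij}\ge0$ for all $i$.
\end{enumerate}
Solutions are taken in the space $\cH$ of maps in $H^1(M)^n$ with mean zero,
normed by $\|u\|^2=\sum_i\int_M|\nabla u_i|^2$. Solutions $u^k$ \emph{blow up}
if $\|u^k\|_\infty\to\infty$. With $\one=(1,\dots,1)$, the critical
hypersurfaces $\Gamma_N$ are given by
\[
P(a)=4\,\one\cdot a-a^TAa,\qquad
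\Lambda(\rho)=P\Big(\frac{\rho}{2\pi N}\Big),\qquad
\Gamma_N=\{\rho\in(0,\infty)^n:\Lambda(\rho)=0\}.
\]

The entire solutions that model blow-up were classified through the work of
Chanillo and Kiessling \cite{CK}, Chipot, Shafrir and Wolansky \cite{CSW}, and
Lin and Zhang \cite{LZ10}. In \cite{LZ11}, Lin and Zhang showed that blow-up at
a point of $\Gamma_N$ produces exactly $N$ bubbles. Sharp estimates are due to
Chen and Lin \cite{CL} for one equation, to Lin and Zhang \cite{LZ13} for
systems with one bubble, and to Huang and Zhang \cite{HZ} for several bubbles.
Ahmedou, Fey, Hu and Zhang \cite{AFHZ} then obtained an orthogonal decomposition
of blow-up solutions, which underlies their study \cite{AFHZ2} of critical
points at infinity. Our purpose is to prove the theorems of \cite{AFHZ} more
simply.

We first recall the objects in their statements. Fix $\rho^*\in\Gamma_N$ and put
\[
\sigma=\frac{\rho^*}{2\pi N},\qquad m=A\sigma,\qquad q=m-2\cdot\one,\qquad
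\mh=\min_im_i,\qquad \gamma=\frac{\mh-2}4 .
\]
Let $v$ be the radial solution of $-\Delta v=Ae^v$ in $\R^2$ with
$\int e^{v_i}=2\pi\sigma_i$ and $\max_iv_i(0)=0$, where $e^v=(e^{v_i})_i$. At
infinity $v_i(z)=-m_i\log|z|+c_i+o(1)$. Since $m_i>2$ and
$\sum_i\sigma_i(4-m_i)=0$, we have $0<\gamma\le\frac12$.

Let $y_p$ be an isothermal chart of radius $2r_0$ centered at $p$, with
$g=e^{\varphi_p}|dy_p|^2$, $\varphi_p(p)=0$ and $\nabla\varphi_p(p)=0$. The
charts are fixed once, with uniform bounds, and depend smoothly on $p$ near the
concentration points. Let $\chi_p=\chi(|y_p|)$ be a cutoff equal to $1$ near $p$
and supported in $\{|y_p|<r_0\}$. Write the mean-zero Green function as
$G(x,p)=-\frac1{2\pi}\chi_p\log|y_p|+H(x,p)$. For distinct points
$p=(p_1,\dots,p_N)$, set
\begin{gather*}
\widetilde G_t(x)=H(x,p_t)+\sum_{s\ne t}G(x,p_s),\qquad
\rf^i_{p,t}=h_ie^{2\pi m_i\widetilde G_t},\\
\cF(p)=\sum_{i,t}\rho_i^*\big[\log h_i(p_t)+\pi m_i\widetilde G_t(p_t)\big].
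\end{gather*}
We call $(p^*,\delta^*)$, where $\delta^*\in\R^N$ and $\sum_t\delta_t^*=0$, a
\emph{balanced critical pair} if
\begin{equation}\label{eq:balance}
\nabla\cF(p^*)=0\quad\text{and, for each $i$,}\quad
\rf^i_{p^*,t}(p^*_t)\,e^{q_i\delta^*_t}\ \text{is independent of }t.
\end{equation}
(In \cite{AFHZ}, $\delta^*$ is recorded by its coordinates $r^*$ in an
orthonormal basis.)

For scales $\lambda=(\lambda_1,\dots,\lambda_N)$ write $\ell_t=\log\lambda_t$
and $L=\frac1N\sum_t\ell_t$. Put $W_{i,t}=v_i(\lambda_ty_{p_t})+2\ell_t$. The
projected bubbles and the approximate solutions with amplitudes $b\in\R^{nN}$
are
\[
PW_{i,t}=\int_MG(\cdot,x)\,\chi_{p_t}e^{W_{i,t}-\varphi_{p_t}}\,dV(x),\qquad
(U_{p,\lambda,b})_i=\sum_t\Big(\sum_ja_{ij}PW_{j,t}+b_{i,t}PW_{i,t}\Big).
\]
Let $E^N_{p,\lambda,b}\subset\cH$ be the orthogonal complement of all first
derivatives of $U_{p,\lambda,b}$ in $(p,\lambda,b)$. The parameter box
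$\mathcal D_{\bar p,\bar\lambda}(r_*)$ is defined by
\[
\bar\lambda_t\,d_g(p_t,\bar p_t)<r_*,\qquad |\ell_t-\bar\ell_t|<r_*,\qquad
\sqrt{\bar L}\,|b_{i,t}|<r_*\qquad\text{for all }i,t.
\]
The mass defects of a decomposition $u=U_{p,\lambda,b}+w$ are
$\tau_{i,t}=1-N\mathfrak M_{i,t}/\int_Mh_ie^{u_i}$, where
\begin{equation}\label{eq:M}
\mathfrak M_{i,t}=\lambda_t^{q_i+\sigma_ib_{i,t}}\,\rf^i_{p,t}(p_t)\,
e^{2\pi\sigma_i\sum_sb_{i,s}H(p_t,p_s)}
\int_{\R^2}e^{v_i-c_i+b_{i,t}\sum_ja^{ij}(v_j-c_j)}\,dz .
\end{equation}

Our hypothesis on the parameters $\rho^k\to\rho^*$ is
\begin{equation}\label{eq:side}
|\rho^k-\rho^*|^2\le C|\Lambda(\rho^k)|,\qquad\text{and}\qquad
\Lambda(\rho^k)\ge0\ \text{ if }N>1 .
\end{equation}
It holds when $\rho^k\equiv\rho^*$. It also holds for the admissible sequences
of \cite{AFHZ}, taken on the side $\Lambda>0$ if $N>1$. Those have the form
$\rho^k=\rho^*+s_k\dot\rho+o(s_k)$ with all $\dot\rho_i$ nonzero and of one
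sign, so $q\cdot\dot\rho\neq0$ and $|\rho^k-\rho^*|\le C|\Lambda(\rho^k)|$. The
following theorem therefore contains \cite[Theorem~1.1]{AFHZ}, where $\cF$ is
also assumed to be Morse.

\begin{theorem}\label{thm:main}
Let $u^k\in\cH$ be blow-up solutions of \eqref{eq:system} whose parameters
$\rho^k\to\rho^*\in\Gamma_N$ satisfy \eqref{eq:side}. Along a subsequence the
following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are separated centers $\widehat p^k$ and comparable scales
$\widehat\lambda^k_t\to\infty$ such that, for $0<\beta\le\gamma$ and
$1<\sfp<1+\beta/2$,
\[
\|u^k-U_{\widehat p^k,\widehat\lambda^k,0}\|_{W^{2,\sfp}(M)^n}
\le Ce^{-\kappa_\sfp\widehat L_k},\qquad
\kappa_\sfp=\frac{\beta-2(\sfp-1)}{\sfp}>0 .
\]
\item For small fixed $r_*$ and each ordering of the bubbles,
$\|u^k-U_{p,\lambda,b}\|^2$ has exactly one minimizer $(p^k,\lambda^k,b^k)$ on
the closure of $\mathcal D_{\widehat p^k,\widehat\lambda^k}(r_*)$. It is
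interior, and
\[
u^k=U_{p^k,\lambda^k,b^k}+w^k,\qquad w^k\in E^N_{p^k,\lambda^k,b^k}.
\]
Any other preliminary approximation of $u^k$, in the sense of
Lemma~\ref{lem:min}, gives the same decomposition up to permutation.
\item For some balanced critical pair $(p^*,\delta^*)$,
\[
\min_t\lambda^k_t\to\infty,\quad p^k\to p^*,\quad \ell^k_t-L_k\to\delta^*_t,\quad
L_k|b^k|+\|w^k\|+\max_{i,t}|\tau^k_{i,t}|\to0 .
\]
\end{enumerate}
\end{theorem}

The remaining results of \cite{AFHZ} come out of the same estimates. Put
$\Psi_{\mh}(\lambda)=\lambda^{2-\mh}$ if $\mh<4$ and
$\Psi_4(\lambda)=\lambda^{-2}\log\lambda$. Given a balanced critical pair,
partition $M$ into neighborhoods $\Omega_t$ of the points $p_t^*$, and let
$\mathcal G=\sum_tG(\cdot,p^*_t)$. For $i\in\widehat I=\{i:m_i=\mh\}$, set
\[
T_{i,t}=\begin{cases}
\displaystyle\frac1\pi\lim_{\varrho\to0}\Big[\,q_i
\int_{\Omega_t\setminus\{|y_{p_t^*}|<\varrho\}}
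\frac{h_ie^{2\pi m_i\mathcal G}}{\rf^i_{p^*,t}(p^*_t)}\,dV
-2\pi\varrho^{-q_i}\Big],&\mh<4,\\[4mm]
\displaystyle\frac{\Delta_g\rf^i_{p^*,t}(p^*_t)}{\rf^i_{p^*,t}(p^*_t)}
-2K_g(p^*_t),&\mh=4,
\end{cases}
\]
where $K_g$ is the Gauss curvature. By \eqref{eq:balance}, the leading
coefficients of \cite{AFHZ} are
\[
\cL_\infty=\frac1N\sum_{i\in\widehat I}\sum_te^{c_i-q_i\delta^*_t}\,T_{i,t},
\qquad \cL_t=e^{(\mh-2)\delta_t^*}\cL_\infty .
\]

\begin{theorem}\label{thm:defect}
If $\cF$ is Morse, the sequence in Theorem~\ref{thm:main} satisfies, for every
$t$,
\[
\Lambda(\rho^k)=-(\cL_\infty+o(1))\,\Psi_{\mh}(e^{L_k})
=-(\cL_t+o(1))\,\Psi_{\mh}(\lambda^k_t).
\]
\end{theorem}

\begin{corollary}\label{cor:capture}
Suppose that $\cF$ is Morse.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\rho(s)$ be a $C^1$ path with $\rho(0)=\rho^*$ and with all
$\rho_i'(0)$ nonzero and of one sign. There are finitely many disjoint,
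permutation invariant bubbling neighborhoods \eqref{eq:nbhd} that contain every
solution at $\rho(s)$ for which $|s|>0$ is small, $\|u\|_\infty$ is large, and
$\Lambda(\rho(s))>0$ if $N>1$. In them the decomposition is unique up to
permutation.
\item If $\cL_\infty\ne0$ at all balanced critical pairs, the solutions at
$\rho^*$ form a compact subset of $C^{2,\alpha}(M)^n$ for each $\alpha\in(0,1)$.
\end{enumerate}
\end{corollary}

The proof in \cite{AFHZ} starts from the pointwise approximation
\cite[Theorem~3.1]{LZ13}, which attaches a different entire solution to each
bubble and each $k$. It then needs the differentiable dependence of entire
solutions on their masses, a matching of inner and outer expansions on circles,
and a coupled system for masses, scales and centers. The defect formula also
uses the second-order expansions \cite[Theorems~4.2 and~4.3]{LZ13}.

We avoid all of these by estimating the masses before making any approximation.
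A crude decay bound and the Pohozaev identity already place the local masses
within $O(\lambda^{-\gamma})$ of $\sigma$, where $\lambda$ is the smallest
scale. We then compare densities instead of their logarithms. A small error in
the mass produces an unbounded error in the logarithm, but it is harmless in a
weighted norm of the density. The single profile $v$ therefore serves for all
bubbles. The results on Liouville systems that we quote are
Theorems~\ref{thm:entire} and~\ref{thm:LZ}. Both are qualitative, and both
already lie behind \cite{AFHZ}.

Several ideas are borrowed. The variance identity \eqref{eq:variance}, its use
on the lower side, and Lemma~\ref{lem:signature} come from \cite{AFHZ}. The
least squares step is that of Bahri and Coron \cite{BC}, and our treatment
condenses the one in \cite{AFHZ}. The symmetrized Pohozaev identity is the
method of Ohtsuka and Suzuki \cite{OS}, also familiar from vortex dynamics
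\cite{Sch}. Deriving decay from Green's formula is in the spirit of \cite{BCLT}.
Obtaining a rate from nondegeneracy by contradiction is standard; see
\cite{CL,LZ13}. Step~2 of Proposition~\ref{prop:defect} adapts an argument of
\cite[Section~3]{HZ}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} states the quoted results and sets up the minimization
and the local equations. Section~\ref{sec:mass} contains the estimates. Its last
subsection concerns only Theorem~\ref{thm:defect} and can be skipped by a reader
interested in Theorem~\ref{thm:main}. The two theorems are deduced in
Section~\ref{sec:decomp} and the corollary in Section~\ref{sec:capture}. The
appendix proves two lemmas on projected bubbles.

\section{Preliminaries}\label{sec:prelim}

\subsection{The entire profile and bubbling coordinates}

\begin{theorem}\label{thm:entire}
\textup{(a)} Every solution of $-\Delta V=Ae^V$ in $\R^2$ with $e^V\in L^1$ is
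radial about one point. Its mass $a=\frac1{2\pi}\int e^V$ satisfies $P(a)=0$ and
$(Aa)_i>2$, and determines $V$ up to translation and dilation. Every positive
$a$ with $P(a)=0$ occurs.

\textup{(b)} The bounded solutions of
$-\Delta\phi_i=\sum_ja_{ij}e^{v_j}\phi_j$ in $\R^2$ are the linear combinations
of $\partial_1v$, $\partial_2v$ and $z\cdot\nabla v+2\cdot\one$.
\end{theorem}

For (a) see \cite{CSW}, \cite[Theorem~1.1]{LZ10} and \cite[Section~2]{LZ11}.
Part (b) is \cite[Theorem~2.1(2)]{LZ13}.

With $\jz=(1+|z|^2)^{1/2}$, define
\[
\cN R(z)=\frac1{2\pi}\int_{\R^2}\log\frac{|z'|}{|z-z'|}\,R(z')\,dz',\qquad
\|R\|_*=\sup_z\,\jz^{2+\gamma}|R(z)| .
\]
Since $\big|\log\frac{|z'|\jz}{|z-z'|}\big|\le
C\big(1+|\log|z'||+\log_+\frac1{|z-z'|}\big)$, we have
\begin{equation}\label{eq:potential}
\Big|\cN R(z)+\frac{\log\jz}{2\pi}\int R\,\Big|\le C\|R\|_* .
\end{equation}
Integration of the radial equation shows that $v_i$ is strictly decreasing in
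$|z|$, that $v_i''(0)<0$, that $|\nabla^je^{v_i}|\le C\jz^{-m_i-j}$ for $j\le2$,
and that
\begin{equation}\label{eq:profile}
v=v(0)+\cN(Ae^v),\qquad c_i=v_i(0)+\frac1{2\pi}\int\log|z|\,(Ae^v)_i\,dz .
\end{equation}

Fix $C_0>1$. Call $(p,\lambda)$ \emph{$\varepsilon$-concentrated} if
$\min_t\lambda_t\ge1/\varepsilon$ and, for $s\ne t$, $d_g(p_s,p_t)\ge1/C_0$ and
$\lambda_s\le C_0\lambda_t$. Near such a pair $(\bar p,\bar\lambda)$ we use the
coordinates
\[
\xi=\big(\bar\lambda_ty_{\bar p_t}(p_t),\ \ell_t-\bar\ell_t,\
\sqrt{\bar L}\,b_{i,t}\big)_{i,t},\qquad \Theta(\xi)=U_{p,\lambda,b}.
\]

\begin{lemma}\label{lem:min}
For each small $r_*>0$ there are $\varepsilon_0,C>0$ with the following
property. Let $(\bar p,\bar\lambda)$ be a preliminary approximation of
$u\in\cH$, meaning that it is $\varepsilon_0$-concentrated and
$d:=\|u-U_{\bar p,\bar\lambda,0}\|\le\varepsilon_0$. Then the norm of
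$w=u-U_{p,\lambda,b}$ has a unique minimizer on the closure of
$\mathcal D_{\bar p,\bar\lambda}(r_*)$. The minimizer is interior, satisfies
$|\xi|+\|w\|\le Cd$, and is the only point of the box with
$w\in E^N_{p,\lambda,b}$. Up to permutation, it does not depend on the
preliminary approximation.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:derivatives} and Taylor's formula, there are $r_1,c>0$ such
that $\|\Theta(\xi)-\Theta(0)\|\ge c|\xi|$ on the ball $|\xi|\le r_1$, and such
that for $d\le r_1$ the Hessian
\[
\|D\Theta\,h\|^2-\big(u-\Theta,\,D^2\Theta[h,h]\big)_{\cH}
\]
of $\frac12\|u-\Theta\|^2$ is positive definite there. The ball thus contains at
most one critical point, that is, at most one point with
$w\in E^N_{p,\lambda,b}$. Take $r_*$ so small that the box lies in the ball. Any
minimizer on the closed box has $\|w\|\le d$, hence $c|\xi|\le2d$. For small
$\varepsilon_0$ it is interior, and so it is that critical point.

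If $\varepsilon_0$ is small enough, Lemma~\ref{lem:identify} places a second
preliminary approximation as close to $\xi=0$ as we wish, after relabeling. Its
minimizer is then a critical point in the same ball.
\end{proof}

\subsection{Concentration and the local equations}

From here to the end of Section~\ref{sec:mass}, $u=u^k$ is a sequence as in
Theorem~\ref{thm:main}. We drop the index $k$ and pass to subsequences freely.
Put
\[
Z_i=\int_Mh_ie^{u_i}\,dV,\qquad S_i=\frac{\rho_ih_ie^{u_i}}{Z_i},\qquad
\text{so that}\qquad u=\int_MG(\cdot,x)\,AS(x)\,dV(x).
\]
The next result is \cite[Proposition~4.1 and the proof of Theorem~1.1]{LZ11}. It
is also the starting point of \cite[Section~3.2]{AFHZ}.

\begin{theorem}\label{thm:LZ}
For blow-up solutions with $\rho^k\to\rho^*\in\Gamma_N$, there are, along a
subsequence, distinct points $p_1^*,\dots,p_N^*$ such that $S$ is locally
uniformly bounded away from them and
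$S\,dV\rightharpoonup2\pi\sigma\sum_t\boldsymbol\delta_{p_t^*}$. For each $t$
there are $p_t\to p_t^*$ and $\lambda_t\to\infty$ such that, in the variable
$z=\lambda_ty_{p_t}$, the $n$ functions $\log S_i-2\log\lambda_t$ converge in
$C^2_{\rm loc}$ to a finite mass solution of $-\Delta V=Ae^V$.
\end{theorem}

By Fatou's lemma the mass $a$ of $V$ satisfies $a_i\le\sigma_i$. In the identity
\[
0=P(a)-P(\sigma)=(Aa+A\sigma-4\cdot\one)\cdot(\sigma-a)
\]
the first factor has positive entries. Hence $a=\sigma$, and $V$ is a translate
and dilate of $v$. We may therefore move $p_t$ to a local maximum of $S_1$ and
adjust $\lambda_t$ so that $V=v$ and $S_1(p_t)=\lambda_t^2e^{v_1(0)}$. These
will be the parameters $\widehat p,\widehat\lambda$ of Theorem~\ref{thm:main}.

Partition $M$ into fixed neighborhoods $\Omega_t$ of the points $p^*_t$. Fix $r$
so small that $\{|y_{p_t}|<4r\}$ lies in $\Omega_t\cap\{\chi_{p_t}=1\}$, and set
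$D_t=\{|y_{p_t}|<r\}$. Define
\[
\mu_t=\frac1{2\pi}\int_{\Omega_t}S\,dV,\qquad
\nu=2\pi\sum_t\mu_t\boldsymbol\delta_{p_t},\qquad
\epsilon=\max_t\lambda_t^{-1},\qquad
\omega=\epsilon^{2\gamma}+\max_t|\mu_t-\sigma| .
\]
Then $\omega\to0$, and the mean of the vectors $\mu_t$ is exactly
$\rho/(2\pi N)$.

Let $F_t(z)\,dz$ be the measure $1_{D_t}S\,dV$ in the variable
$z=\lambda_ty_{p_t}$, extended by zero to $\R^2$. Then
\begin{equation}\label{eq:normal}
F_t\to e^v\text{ locally uniformly},\quad \int F_t\to\int e^v,\quad
F_{1,t}(0)=e^{v_1(0)},\quad\nabla F_{1,t}(0)=0 .
\end{equation}
In the chart $y=y_{p_t}$ we have $G=-\frac1{2\pi}\log|y-y'|+\widetilde H(y,y')$
with $\widetilde H$ smooth. Subtracting Green's formula at $p_t$ from Green's
formula at a point of $D_t$ gives
\begin{equation}\label{eq:local}
F_{i,t}(z)=F_{i,t}(0)\,B_{i,t}(z/\lambda_t)\,e^{\cN(AF_t)_i(z)},\qquad
|z|<r\lambda_t .
\end{equation}
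Here $B_{i,t}(0)=1$ and, up to an additive constant,
\[
\log B_{i,t}=\varphi_{p_t}+\log h_i+\int_{D_t}\widetilde H(\cdot,x)(AS)_i\,dV
+\int_{M\setminus D_t}G(\cdot,x)(AS)_i\,dV .
\]
As $S$ is bounded near $\partial D_t$, Theorem~\ref{thm:LZ} gives
\begin{equation}\label{eq:B}
B_{i,t}\to B^*_{i,t}:=e^{\varphi_{p^*_t}}\,
\rf^i_{p^*,t}\big/\rf^i_{p^*,t}(p^*_t)\qquad\text{in }C^1(\{|y|\le r\}).
\end{equation}

\section{Local masses and parameter estimates}\label{sec:mass}

\subsection{Decay away from the centers}

\begin{lemma}\label{lem:decay}
For every $t$ we have $|F_t|\le C\jz^{-2-3\gamma}$ on $\R^2$ and
$|S|\le C\lambda_t^{-3\gamma}$ on $M\setminus\bigcup_sD_s$. Consequently
\begin{equation}\label{eq:moment}
\sum_t\int_{\Omega_t}d_g(x,p_t)\,|S|\,dV\le C\epsilon^{2\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Write $F=F_t$ and $K=(1+\sup|z|^2|F|)^{1/2}$, which is finite for each $k$. We
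have $m_i\ge2+4\gamma$. By \eqref{eq:normal} we can therefore fix $T$ such that,
for large $k$ and all $i$,
\[
\frac1{2\pi}\int_{|z'|<T}(AF)_i\ge2+3\gamma,\qquad
\frac1{2\pi}\int_{|z'|>T}(AF)_i\le1 .
\]
Let $|z|\ge2T$. For $|z'|<T$ the kernel $\log\frac{|z'|}{|z-z'|}$ is at most
$\log\frac{2T}{|z|}\le0$. For the other $z'$ we use
\[
\log\frac{|z'|}{|z-z'|}\le\log\Big(1+\frac{|z|}{|z-z'|}\Big)
\le\log(3K)+\log_+\frac{|z|}{2K|z-z'|}.
\]
The last term has integral $C|z|^2/K^2$ in $z'$, and $|F(z')|\le4K^2/|z|^2$ on
its support. Hence
\[
\cN(AF)_i(z)\le-(2+3\gamma)\log|z|+\log K+C .
\]
Since $F$ is bounded on $\{|z|\le2T\}$, \eqref{eq:local} gives
$|F|\le CK\jz^{-2-3\gamma}$ everywhere. Thus $K^2\le1+CK$, so $K$ is bounded.
This proves the first claim.

Off the disks, $u$ is bounded by Green's formula. So $S_i$ is comparable there
to its values on $\partial D_t$, which are $O(\lambda_t^{-3\gamma})$. Finally,
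$d_g(x,p_t)\le C(|z|/\lambda_t)^{2\gamma}$ on $D_t$ because $2\gamma\le1$, and
\eqref{eq:moment} follows.
\end{proof}

\subsection{The Pohozaev identity and the mass variance}

For a smooth vector field $X$ and a vector of measures $\alpha$, put
\begin{gather*}
K_X(x,x')=X(x)\cdot\nabla_xG(x,x')+X(x')\cdot\nabla_{x'}G(x,x'),\\
\cV_X(\alpha)=\sum_i\int(\dv X+X\cdot\nabla\log h_i)\,d\alpha_i
+\frac12\sum_{i,j}a_{ij}\iint K_X\,d\alpha_i\,d\alpha_j .
\end{gather*}
Insert Green's formula for $\nabla u_i$ in $\sum_i\int_M\dv(S_iX)\,dV=0$ and use
the symmetry of $A$ and $G$. The result is the Pohozaev identity
\begin{equation}\label{eq:poho}
\cV_X(S\,dV)=0 .
\end{equation}
In the chart $y=y_{p_t}$, let $X_t$ be the dilation field $y$, and let $X_{t,e}$
be a constant unit field $e$. Cut both off between $|y|=2r$ and $|y|=3r$. The
singular part of $K_X$ is
\[
-\frac1{2\pi}\,\frac{(X(y)-X(y'))\cdot(y-y')}{|y-y'|^2}.
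\]
It is bounded, and for $|y|,|y'|<2r$ it equals $-\frac1{2\pi}$ for $X_t$ and $0$
for $X_{t,e}$. For these fields $K_X$ is therefore bounded on $M\times M$ and
smooth on each $\overline D_s\times M$, uniformly in $k$.

\begin{lemma}\label{lem:poho}
We have $\Pi:=\max_t|P(\mu_t)|\le C\epsilon^{2\gamma}$ and
$|\nabla\cF(p)|\le C\omega$.
\end{lemma}

\begin{proof}
Replacing $x\in\Omega_s$ and $x'\in\Omega_{s'}$ by $p_s$ and $p_{s'}$ changes
the integrands of $\cV_X$ by $O(d_g(x,p_s)+d_g(x',p_{s'}))$. So
\eqref{eq:moment} and \eqref{eq:poho} give $\cV_X(\nu)=O(\epsilon^{2\gamma})$.

The field $X_t$ vanishes at all centers, $\dv X_t(p_t)=2$, and
$K_{X_t}(p_t,p_t)=-\frac1{2\pi}$. Hence
\begin{equation}\label{eq:dilation}
\cV_{X_t}(\nu)=4\pi\,\one\cdot\mu_t-\pi\,\mu_t^TA\mu_t=\pi P(\mu_t).
\end{equation}
For $X=X_{t,e}$, recall that $\nabla\varphi_{p_t}(p_t)=0$ and note that
$H(x,x)=\widetilde H(x,x)+\varphi_{p_t}(x)/4\pi$. Thus $\dv X(p_t)=0$, and
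$K_X(p_t,p_t)$ is the derivative of $H(x,x)$ along $e$ at $p_t$. Also
$K_X(p_t,p_s)=e\cdot\nabla_xG(p_t,p_s)$ for $s\ne t$. Replacing each $\mu_s$ by
$\sigma$, we get $\cV_X(\nu)=\frac1N\,e\cdot\nabla_{p_t}\cF(p)+O(\omega)$.
\end{proof}

Let $Q(x)=x^TA^{-1}x$. Expanding the square gives
\begin{equation}\label{eq:Q}
Q(Aa-2\cdot\one)=4Q(\one)-P(a).
\end{equation}

\begin{lemma}\label{lem:signature}
We have $Q(q)=4Q(\one)>0$, and $x^TAx\le-c|x|^2+C(q\cdot x)^2$ for all
$x\in\R^n$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:Q}, since $A^{-1}\one$ is nonnegative and
nonzero. The Perron eigenvalue $\alpha$ of $A$ is simple and has a positive
eigenvector. This is also an eigenvector of $A^{-1}+C\,\mathrm{Id}$, a
nonnegative matrix for large $C$. So $1/\alpha$ is the largest eigenvalue of
$A^{-1}$, and $A$ has no eigenvalue in $(0,\alpha)$. The form $x^TAx$ thus has
signature $(1,n-1)$. It is positive at $A^{-1}q$, so it is negative definite on
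the $A$-orthogonal complement of that vector, which is $q^\perp$.
\end{proof}

\begin{proposition}\label{prop:mass}
We have $\max_t|\mu_t-\sigma|^2\le C\Pi$. In particular
$\omega\le C\epsilon^\gamma$.
\end{proposition}

\begin{proof}
Put $d_{st}=\mu_s-\mu_t$. Since $P$ is quadratic and the $\mu_t$ have mean
$\rho/(2\pi N)$,
\begin{equation}\label{eq:variance}
\Lambda(\rho)=\frac1N\sum_tP(\mu_t)+\frac1{N^2}\sum_{s<t}d_{st}^TAd_{st}.
\end{equation}
From $P(\mu_s)-P(\mu_t)=-(2q+o(1))\cdot d_{st}$ we get
$|q\cdot d_{st}|\le\Pi+o(|d_{st}|)$. Lemma~\ref{lem:signature} then gives
\[
\Lambda(\rho)+c\sum_{s<t}|d_{st}|^2\le C\Pi .
\]
If $N>1$ then $\Lambda(\rho)\ge0$, and if $N=1$ then $\Lambda(\rho)=P(\mu_1)$.
In both cases $|\Lambda(\rho)|$ and all $|d_{st}|^2$ are $O(\Pi)$. By
\eqref{eq:side}, so is $|\rho-\rho^*|^2$, and the claim follows.
\end{proof}

\subsection{Comparison with the fixed profile and scale balance}

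Put $R_t=F_t-e^v$ and $\psi_{i,t}=\log F_{i,t}(0)-v_i(0)+\cN(AR_t)_i$. By
\eqref{eq:profile}, \eqref{eq:local} and \eqref{eq:potential},
\begin{equation}\label{eq:psi}
F_{i,t}=B_{i,t}(z/\lambda_t)\,e^{v_i+\psi_{i,t}}\ \text{ for }|z|<r\lambda_t,
\qquad |\psi_t|\le C\|R_t\|_*\log(2+|z|)\ \text{ on }\R^2.
\end{equation}

\begin{proposition}\label{prop:stability}
For every $t$, $\|R_t\|_*\le C\omega$.
\end{proposition}

\begin{proof}
Drop the index $t$. Combining $|e^a-e^b|\le\max(e^a,e^b)|a-b|$ with
Lemma~\ref{lem:decay} and the bound $|\log B_i(y)|\le C|y|^{2\gamma}$, we get
\[
|R(z)|\le C\jz^{-2-3\gamma}\big(|\psi(z)|+(|z|/\lambda)^{2\gamma}\big).
\]
This also holds for $|z|\ge r\lambda$, where $R=-e^v$. Therefore
\begin{equation}\label{eq:absorb}
\|R\|_*\le C\sup_z\,\jz^{-2\gamma}|\psi(z)|+C\omega .
\end{equation}

Suppose that $\omega=o(\|R\|_*)$ along a subsequence. We have $-\Delta\psi=AR$.
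By \eqref{eq:psi} and interior estimates, we may assume that
$\psi/\|R\|_*\to\phi$ in $C^1_{\rm loc}$. Since $\lambda^{-1}\le\omega$, the
factor $B_i$ in \eqref{eq:psi} is negligible, and $R_i/\|R\|_*\to e^{v_i}\phi_i$
pointwise, with majorant $\jz^{-2-\gamma}$. So $\phi$ solves the linearized
system. By Lemma~\ref{lem:decay},
\[
\int R=2\pi(\mu_t-\sigma)+O(\lambda^{-3\gamma})=o(\|R\|_*),
\]
so \eqref{eq:potential} shows that $\phi$ is bounded.
Theorem~\ref{thm:entire}(b) now gives
$\phi_i=\kappa(z\cdot\nabla v_i+2)+a\cdot\nabla v_i$ for some $\kappa\in\R$ and
$a\in\R^2$.

By \eqref{eq:normal}, $\psi_1(0)=0$ and $\nabla\psi_1(0)=O(\lambda^{-1})$. Hence
$2\kappa=\phi_1(0)=0$ and $v_1''(0)\,a=\nabla\phi_1(0)=0$, so $\phi=0$. Together
with the logarithmic bound in \eqref{eq:psi}, this makes the right side of
\eqref{eq:absorb} $o(\|R\|_*)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:center}
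For all $i$ and $t$,
\begin{gather}
\log(Z_i/\rho_i)+c_i=\big((A\mu_t)_i-2\big)\ell_t+\log\rf^i_{p,t}(p_t)+O(\omega),
\label{eq:center}\\
Z_i=(1+o(1))\,\rho_i^*e^{-c_i}\,\rf^i_{p,t}(p_t)\,\lambda_t^{q_i}.\label{eq:Z}
\end{gather}
The scales are comparable, $\ell_t-L\to\delta_t^*$, and $(p^*,\delta^*)$ is a
balanced critical pair.
\end{lemma}

\begin{proof}
We evaluate Green's formula at $p_t$. On $D_t$ the kernel is
$\frac1{2\pi}(\ell_t-\log|z|)+H(x,p_t)$. By Lemma~\ref{lem:decay}, the term
$\ell_t$ contributes $(A\mu_t)_i\ell_t+O(\ell_t\lambda_t^{-3\gamma})$. By
Proposition~\ref{prop:stability} and \eqref{eq:profile}, the term $-\log|z|$
contributes $v_i(0)-c_i+O(\omega)$. The rest of the kernel is bounded on $M$ and
Lipschitz on each disk, so by \eqref{eq:moment} it contributes
$2\pi m_i\widetilde G_t(p_t)+O(\omega)$. Thus
\[
u_i(p_t)=(A\mu_t)_i\ell_t+v_i(0)-c_i+2\pi m_i\widetilde G_t(p_t)+O(\omega).
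\]
Proposition~\ref{prop:stability} also gives
$\log S_i(p_t)=2\ell_t+v_i(0)+O(\omega)$. Comparing the two formulas proves
\eqref{eq:center}.

In particular $(q_i+o(1))\ell_t=\log Z_i+O(1)$ for every $t$, so
$\ell_t\le C\log(1/\epsilon)$. As $\omega\le C\epsilon^\gamma$, we get
$\omega\ell_t\to0$, and \eqref{eq:center} reduces to \eqref{eq:Z}. The left side
of \eqref{eq:Z} does not depend on $t$. Hence the differences $\ell_t-\ell_s$
converge and their limits satisfy the balance condition. Finally
$\nabla\cF(p^*)=0$ by Lemma~\ref{lem:poho}.
\end{proof}

\subsection{The parameter defect}

To obtain Theorem~\ref{thm:defect} we expand \eqref{eq:poho} one order further.
Write $\Psi=\Psi_{\mh}(e^L)$.

\begin{proposition}\label{prop:defect}
If $\cF$ is Morse, then $\Lambda(\rho)=-(\cL_\infty+o(1))\Psi$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\omega=O(\sqrt\Psi)$.}
Since $\omega L\to0$, \eqref{eq:psi} and Proposition~\ref{prop:stability} give
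\[
S_i\,dV=\big(1+O(\omega\log(2+\lambda_t|y|))\big)B_{i,t}\,e^{W_{i,t}}\,dy
\qquad\text{on }D_t .
\]
Off the disks, Green's formula and \eqref{eq:Z} give, uniformly,
\[
S_i=e^{-q_iL}(S_i^*+o(1)),\qquad
S_i^*:=e^{c_i-q_i\delta_t^*}\,h_ie^{2\pi m_i\mathcal G}\big/\rf^i_{p^*,t}(p_t^*).
\]
By \eqref{eq:balance}, $S_i^*$ does not depend on $t$. The decay of $e^v$ gives
\[
\int_{|y|<r}|y|^2e^{W_{i,t}}=O(\Psi),\qquad
\int_{|y|<r}|y|\log(2+\lambda_t|y|)\,e^{W_{i,t}}
=O(\epsilon+\epsilon^{\mh-2}L^2)=o(\sqrt\Psi).
\]
Put $\theta=S\,dV-\nu$. Let $\phi$ be bounded on $M$ and in each
$C^2(\overline D_t)$, uniformly in $k$. Linear functions integrate to zero
against the radial weight $e^{W_{i,t}}$, so
\begin{equation}\label{eq:test}
\begin{split}
\int\phi\,d\theta_i={}&\sum_t\int_{|y|<r}
\big[(\phi-\phi(p_t))B_{i,t}-\nabla\phi(p_t)\cdot y\big]e^{W_{i,t}}\,dy\\
&+\sum_t\int_{\Omega_t\setminus D_t}(\phi-\phi(p_t))\,S_i\,dV
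+o(\omega\sqrt\Psi).
\end{split}
\end{equation}
The bracket is $O(|y|^2)$. Hence $\int\phi\,d\theta_i=O(E)$ uniformly in such
$\phi$, where $E=\Psi+o(\omega\sqrt\Psi)$.

Apply this bound in $x'$ to $K_X(x,\cdot)$ for $x\in M$, and to its first two
$x$-derivatives for $x$ in the disks. Then apply it in $x$. This gives
$\iint K_X\,d\theta_i\,d\theta_j=O(E^2)$ for $X=X_t$. Expanding
$\cV_{X_t}(\nu+\theta)=0$ and using \eqref{eq:dilation}, we find
\begin{equation}\label{eq:expand}
\pi P(\mu_t)=-\sum_i\int\Phi_i^{X_t}\,d\theta_i+O(E^2),
\end{equation}
where
\[
\Phi_i^X=\dv X+X\cdot\nabla\Big(\log h_i+2\pi\sum_s(A\mu_s)_i\,G(\cdot,p_s)\Big).
\]
Since $h_i\in C^3$, we may take $\phi=\Phi_i^{X_t}$ in \eqref{eq:test}. So
$\Pi=O(E)$, and Proposition~\ref{prop:mass} gives
$\omega^2\le C\Psi+o(\omega\sqrt\Psi)$. Thus $\omega=O(\sqrt\Psi)$, and both $E$
and $\Pi$ are $O(\Psi)$.

\smallskip
\emph{Step 2: the variance is $o(\Psi)$.}
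The critical point $p^*$ is nondegenerate, so $|p-p^*|\le C\omega$ by
Lemma~\ref{lem:poho}. Put $x_t=A\mu_t-2\cdot\one=q+O(\omega)$. By
\eqref{eq:center} and \eqref{eq:balance}, the vector $(\ell_t-\delta_t^*)x_t$ is
independent of $t$ up to $O(\omega)$. Hence $x_t=\kappa_tx_1+O(\omega/L)$ with
scalars $\kappa_t\to1$. By \eqref{eq:Q}, $Q(x_t)=Q(q)+O(\Psi)$ for all $t$, and
$Q(q)>0$. It follows that $\kappa_t=1+O(\Psi+\omega/L)$, so
$\mu_t-\mu_1=o(\sqrt\Psi)$. With $X=\sum_tX_t$, \eqref{eq:variance} and
\eqref{eq:expand} become
\begin{equation}\label{eq:Lambda}
\Lambda(\rho)=-\frac1{\pi N}\sum_i\int\Phi_i^X\,d\theta_i+o(\Psi).
\end{equation}

\emph{Step 3: the limit.}
Let $X^*$ be the limit of $X$. Then $\Phi_i^X$ converges to
$\Phi_i^*=\dv(S_i^*X^*)/S_i^*$, uniformly on $M$ and in $C^2$ on the coordinate
disks. On the $t$-th disk,
\[
S_i^*\,dV=e^{c_i-q_i\delta_t^*}B^*_{i,t}\,|y|^{-m_i}\,dy,\qquad
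\Phi_i^*=-q_i+y\cdot\nabla\log B^*_{i,t}.
\]
We divide \eqref{eq:test}, with $\phi=\Phi_i^X$, by $\Psi$ and pass to the
limit.

If $\mh<4$, the disk integrands are dominated by the integrable function
$C|y|^{2-\mh}$. The limit is zero for $i\notin\widehat I$. For $i\in\widehat I$
it is
\[
\lim_{\varrho\to0}\int_{M\setminus\bigcup_t\{|y_{p_t^*}|<\varrho\}}
\big(\dv(S_i^*X^*)+q_iS_i^*\big)\,dV=\pi\sum_te^{c_i-q_i\delta^*_t}\,T_{i,t}.
\]
Here we used the divergence theorem and the fact that $B^*_{i,t}$ has mean
$1+O(\varrho^2)$ on the circle $|y|=\varrho$.

If $\mh=4$, the integrals off the disks tend to zero. The radial measures
$\Psi^{-1}|y|^2e^{W_{i,t}}dy$ converge to
$2\pi e^{c_i-2\delta_t^*}\boldsymbol\delta_0$. By \eqref{eq:B}, the bracket
divided by $|y|^2$ converges uniformly to
$y\cdot(\nabla B^*_{i,t}(y)-\nabla B^*_{i,t}(0))/|y|^2$. The mean of this
function over small circles tends to
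$\frac12\Delta B^*_{i,t}(0)=\frac12T_{i,t}$, because
$\Delta\varphi_p(p)=-2K_g(p)$. The limit is again
$\pi\sum_te^{c_i-q_i\delta^*_t}T_{i,t}$.

In both cases \eqref{eq:Lambda} gives the result.
\end{proof}

\section{The orthogonal decomposition}\label{sec:decomp}

We now write $\widehat p,\widehat\lambda,\widehat L$ for the parameters of
Section~\ref{sec:mass}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The scales are comparable by Lemma~\ref{lem:center}. The function
$u-U_{\widehat p,\widehat\lambda,0}$ is the Green potential of $A\mathcal R$,
where, by Lemma~\ref{lem:decay},
\[
\mathcal R_i=S_i-\sum_t\chi_{\widehat p_t}e^{W_{i,t}-\varphi_{\widehat p_t}}
=\sum_t1_{D_t}\,e^{-\varphi_{\widehat p_t}}\,\widehat\lambda_t^2\,
R_{i,t}(\widehat\lambda_ty_{\widehat p_t})+O(\epsilon^{3\gamma}).
\]
Propositions~\ref{prop:mass} and~\ref{prop:stability} give
$\|R_t\|_*\le C\epsilon^\gamma$. Hence
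$\|\mathcal R\|_{L^\sfp}\le C\epsilon^{\gamma-2+2/\sfp}$. The exponent is at
least $\kappa_\sfp$, so the $L^\sfp$ elliptic estimate proves (i).

Since $W^{2,\sfp}(M)\subset H^1(M)$, Lemma~\ref{lem:min} applies for large $k$.
It gives (ii), together with $|\xi|+\|w\|\le Ce^{-\kappa_\sfp\widehat L}$. Thus
$d_g(p_t,\widehat p_t)\to0$, $\ell_t-\widehat\ell_t\to0$, and
\[
L|b|\le C\widehat L^{1/2}e^{-\kappa_\sfp\widehat L}\to0 .
\]
The limits of the centers and scales are those of Lemma~\ref{lem:center}.
Finally $\lambda_t^{\sigma_ib_{i,t}}\to1$, so dominated convergence in
\eqref{eq:M} and then \eqref{eq:Z} give
\[
N\mathfrak M_{i,t}=(1+o(1))\,2\pi N\sigma_i\,e^{-c_i}\,
\rf^i_{\widehat p,t}(\widehat p_t)\,\widehat\lambda_t^{q_i}=(1+o(1))Z_i .
\]
That is, $\tau_{i,t}\to0$, which completes (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
Apply Proposition~\ref{prop:defect}, noting that $L-\widehat L\to0$ and that
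$\Psi_{\mh}(\lambda_t)/\Psi_{\mh}(e^L)\to e^{-(\mh-2)\delta_t^*}$.
\end{proof}

\section{Uniform capture and compactness}\label{sec:capture}

\begin{proof}[Proof of Corollary~\ref{cor:capture}]
(a) Let $\mathcal K$ be the set of ordered limit configurations $p^*$ of blow-up
sequences on the allowed part of the path, with $s\to0$. If points of
$\mathcal K$ converge to $p\in M^N$, a diagonal choice gives a blow-up sequence
with $S\,dV\rightharpoonup2\pi\sigma\sum_t\boldsymbol\delta_{p_t}$. By
Theorem~\ref{thm:LZ} the $p_t$ are distinct, and $p\in\mathcal K$. So
$\mathcal K$ is a compact set of nondegenerate critical points of $\cF$, and is
therefore finite. Each $p^*\in\mathcal K$ determines $\delta^*$ through
\eqref{eq:balance}.

For $p^*\in\mathcal K$, let $\mathcal U_\eta(p^*)$ be the set of all
$u=U_{p,\lambda,b}+w$ with $w\in E^N_{p,\lambda,b}$ and
\begin{equation}\label{eq:nbhd}
L>\frac1\eta,\quad d_g(p_t,p_t^*)<\eta,\quad|\ell_t-L-\delta^*_t|<\eta,\quad
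L|b|+\|w\|+\max_{i,t}|\tau_{i,t}|<\eta .
\end{equation}
This set depends only on the permutation orbit of $p^*$. Its elements satisfy
$\|u-U_{p,\lambda,0}\|\le C\eta$ by Lemma~\ref{lem:derivatives}. For small
$\eta$, Lemma~\ref{lem:min} shows that $(p,\lambda,b)$ is the minimizer and is
determined by $u$ up to permutation. Hence distinct orbits give disjoint sets.
The sets are open, since a unique minimizer depends continuously on $u$. If they
did not contain all the stated solutions, some blow-up sequence with $s\to0$
would avoid them, contrary to Theorem~\ref{thm:main}.

(b) By Theorem~\ref{thm:defect}, a blow-up sequence at $\rho^*$ would produce a
balanced critical pair with $\cL_\infty=0$. So the solutions are bounded in
$L^\infty$, and elliptic regularity gives compactness.
\end{proof}

\appendix
\section{Two lemmas on projected bubbles}

Both proofs use the test functions $\zeta(\bar\lambda_ty_{\bar p_t})$ with
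$\zeta\in C_c^\infty(\R^2)$. Their Dirichlet norm does not depend on
$\bar\lambda_t$, and their mean tends to zero. We call the measure
$\chi_{p_t}e^{W_{i,t}-\varphi_{p_t}}dV$ the \emph{source} of $PW_{i,t}$.

\begin{lemma}\label{lem:derivatives}
There are $\varepsilon,c,C>0$ such that, for every $\varepsilon$-concentrated
$(\bar p,\bar\lambda)$,
\[
\|D\Theta\|+\|D^2\Theta\|\le C\quad\text{on }\{|\xi|\le1\},\qquad
\|D\Theta(0)h\|\ge c|h|\quad\text{for all }h .
\]
\end{lemma}

\begin{proof}
Let $(a,l)\in\R^2\times\R$ be the components of $\xi$ that describe
$(p_t,\lambda_t)$. In the variable $z=\bar\lambda_ty_{\bar p_t}$, the source of
$PW_{i,t}$ has density
\[
f=\chi(|Y|/\lambda_t)\,e^{v_i(Y)}\det D_zY,\qquad
Y=\lambda_ty_{p_t}=e^l\,J(z/\bar\lambda_t,a/\bar\lambda_t)\,(z-a).
\]
Here $J$ is a smooth matrix function with $J(\cdot,0)=\mathrm{Id}$, given by
Taylor's formula for the change of chart. On the support of $f$ we have
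$\langle Y\rangle\asymp\jz$. The $(a,l)$-derivatives of order at most two are
$O(\jz)$ for $Y$ and $O(1)$ for $D_zY$. Hence $f$ and these derivatives of $f$
are $O(\jz^{-\mh})$. Moreover
\[
\int f\,dz-2\pi\sigma_i=\int\big(\chi(|Y|/\lambda_t)-1\big)e^{v_i(Y)}\,dY
\]
is $O(\bar\lambda_t^{-q_i})$, together with its derivatives.

In the variable $z$ we have $G=\frac1{2\pi}(\bar L-\log|z-z'|)+O(1)$. So the
Green potential of any density $\tilde f=O(\jz^{-\mh})$ has Dirichlet energy
\[
\iint G\,\tilde f\otimes\tilde f=\frac{\bar L}{2\pi}\Big(\int\tilde f\Big)^2+O(1).
\]
It follows that $\|PW_{i,t}\|^2=2\pi\sigma_i^2\bar L+O(1)$, while the first and
second $(a,l)$-derivatives of $PW_{i,t}$ are bounded in norm. As $\Theta$ is
affine in $b$, the upper bounds follow. By separation, the Dirichlet product of
$PW_{i,s}$ and $PW_{i,t}$ is $O(1)$ for $s\ne t$.

If the lower bound failed, we would have $\|D\Theta(0)h^k\|\to0$ along a
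sequence with $\bar L\to\infty$ and unit vectors $h^k\to(a_t,l_t,\beta_{i,t})$.
Pair $A^{-1}D\Theta(0)h^k$ with the test functions at $\bar p_t$. The amplitude
terms are $O(\bar L^{-1/2})$, and the limit is
\[
\dv\big((l_tz-a_t)e^{v_i}\big)=0\quad\text{in }\R^2 .
\]
At $z=0$ this gives $l_t=0$, and then $a_t=0$. Only the amplitudes remain, so
$\|D\Theta(0)h^k\|^2\to2\pi\sum_{i,t}\sigma_i^2\beta_{i,t}^2>0$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:identify}
Let $(\bar p,\bar\lambda)$ and $(p,\lambda)$ be sequences of
$\varepsilon_k$-concentrated pairs, with $\varepsilon_k\to0$ and
$\|U_{\bar p,\bar\lambda,0}-U_{p,\lambda,0}\|\to0$. Then, after relabeling,
$\bar\lambda_t\,d_g(p_t,\bar p_t)+|\ell_t-\bar\ell_t|\to0$ for every $t$.
\end{lemma}

\begin{proof}
It suffices to argue along subsequences. Fix $t$, and pair
$A^{-1}(U_{\bar p,\bar\lambda,0}-U_{p,\lambda,0})$ with the test functions at
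$\bar p_t$. This shows that the sum over $s$ of the sources of the bubbles
$PW_{1,s}$ of $(p,\lambda)$ converges weakly to $e^{v_1}dz$, in the variable
$z=\bar\lambda_ty_{\bar p_t}$. Centers that stay away from $\bar p_t$ contribute
nothing. By separation, exactly one index $s$ remains.

Put $\kappa=\lambda_s/\bar\lambda_t$ and $a=\bar\lambda_ty_{\bar p_t}(p_s)$. The
density of that source is at most $C\kappa^2\langle\kappa(z-a)\rangle^{-\mh}$.
If $\kappa\to0$, $\kappa\to\infty$ or $|a|\to\infty$, this bound tends to zero
locally uniformly off at most one point, which is impossible. So we may assume
that $a$ and $\log\kappa$ converge, and in the limit
$\kappa^2e^{v_1(\kappa(z-a))}=e^{v_1(z)}$. Comparing the position and the value
of the maximum gives $a=0$ and $\kappa=1$. By separation, the map $t\mapsto s$
is a permutation.
\end{proof}

\end{document}
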